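\documentclass[10pt]{article}
\usepackage{typearea}\typearea{14}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\qedm}{\rule{1.5mm}{3mm}}
\newcommand{\hc}{\hat{c}}
\newcommand{\hcd}{\hat{c}^\dagger}
\newcommand{\hn}{\hat{n}}
\newcommand{\hq}{\hat{q}}
\newcommand{\hv}{\hat{v}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hH}{\hat{H}}
\newcommand{\hN}{\hat{N}}
\newcommand{\hP}{\hat{P}}
\newcommand{\hU}{\hat{U}}
\newcommand{\hV}{\hat{V}}
\newcommand{\hW}{\hat{W}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\DE}{\mathit{\Delta}E}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Aloc}{\mathfrak{A}_{\rm loc}}

\begin{document}

\noindent
{\Large\bf A Convexity Proof of the Index Theorem for One-Dimensional Interacting Topological Insulators}

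\begin{quotation}
\small\noindent
We give a short, self-contained proof of Tasaki's index theorem for interacting fermion chains with $\mathrm{U}(1)\rtimes\bbZ_2$ symmetry.
The theorem says that, in a symmetric locally-unique gapped ground state, all sufficiently slow local twist operators have nonzero expectation values of the same sign.
We bound the energy of a twist by a quadratic form in the twist angles.
Since this form is convex, any two twists can be compared along the straight segment between them, and no deformation has to be constructed.
The theorem is obtained in its original generality and with its original constant.
The same lemma gives in a few lines the duality theorem, whose earlier proof rests on a variant of the exponential clustering theorem, and a stronger form of the decoupling theorem.
\end{quotation}

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
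\end{center}

\section{Introduction}
The topological phases of free fermions are distinguished by invariants of the one-particle Hamiltonian.
A standard example is the Su-Schrieffer-Heeger (SSH) chain \cite{SSH},
\begin{equation}
\hH^{\rm SSH}_s=\sum_{m\in\bbZ}\bigl\{(1-s)\,\hcd_{2m}\hc_{2m+1}+s\,\hcd_{2m-1}\hc_{2m}+\text{h.c.}\bigr\},\qquad s\in[0,1],
\label{SSH}
\end{equation}
whose regimes $s<1/2$ and $s>1/2$ have different Zak phases \cite{Zak}.
Tasaki \cite{Tasaki2023} showed that the distinction survives interactions and disorder.
His index is the sign of the ground state expectation value of the local twist operator of Affleck and Lieb \cite{AL}, a quantity suggested by the order parameter of Nakamura and Todo \cite{NT}.
His main theorem \cite[Theorem~3.1]{Tasaki2023} asserts that the sign is well defined: it is the same for all twists whose slope $\gamma$ and length $\ell$ satisfy $\gamma^2\ell<\DE/t_0$.
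Here $\DE$ is the gap and $t_0$ measures the hopping.

The original proof bounds the energy of a twist by $t_0\gamma^2\ell$, and then joins two given twists by a path along which this bound stays below the gap.
The path has three stages: a dilation, a translation, and, once the two twists occupy the same interval, a linear interpolation.
The first two stages are there because the condition on $\gamma^2\ell$ is not convex.
The average of two distant copies of a twist has half their slope, but an arbitrarily large length.

In the present paper we observe that the lack of convexity comes only from expressing the bound through $\gamma$ and $\ell$.
In terms of the twist angles $\varphi_j$ themselves, the natural bound is the convex form
\begin{equation}
D(\varphi)=\frac14\sum_{j,k\in\bbZ}|t_{j,k}|\,(\varphi_j-\varphi_k)^2,
\label{D}
\end{equation}
where $t_{j,k}$ are the hopping amplitudes.
If the expectation values of two slow twists $\varphi$ and $\psi$ had a nonpositive product, some twist $\chi$ on the segment between them would have expectation value zero.
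This would give
\[
\DE\le D(\chi)\le\max\{D(\varphi),D(\psi)\}<\DE.
\]
Both the nonvanishing and the agreement of signs follow from this one contradiction.

The argument does not depend on the position, the width, or the shape of the twists, so it also replaces the separate constructions used for two further theorems in \cite{Tasaki2023}.
The duality theorem is proved there with two more families of unitaries and a fixed-charge adaptation of the exponential clustering theorem \cite{NS,HK}.
Here it reduces to the identity $e^{2\pi i(\hn_j-1/2)}=-1$.
The decoupling theorem, proved there by yet another deformation, is the case where one of the two twists is a step function.

Let us state what we take from earlier work.
The use of a twist as a trial excitation is due to Lieb, Schultz, and Mattis \cite{LSM}.
Adding the energies of two opposite twists is a device of Koma \cite{Koma}.
The idea of playing the intermediate value theorem against the gap is Tasaki's \cite{Tasaki2018}.
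In \cite{Tasaki2018,Tasaki2025} it is applied to spin chains, for a single one-parameter family of linear twists.
More recently, Tasaki \cite{Tasaki2026} used a quadratic form like \eqref{D} to bound charge fluctuations in spin chains and, with the split property, identified the twist index with the Ogata index.
For independence of the shape of the twist, that paper refers back to the deformation in \cite{Tasaki2023}.
Our contribution is to use convexity on the set of all twist profiles, which we have not seen done in this context.

We fix the setting in section~\ref{s:models}, state the theorems in section~\ref{s:index}, and prove them in section~\ref{s:proofs}.
Section~\ref{s:other} treats other symmetries.
No result from the literature is used in the proofs.

\section{The models and their ground states}\label{s:models}
The setting is that of \cite{Tasaki2023}.
We list only the assumptions that we need.

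\subsection{Hamiltonians with U(1) symmetry}
Let $\hcd_j$ and $\hc_j$, with $j\in\bbZ$, be the creation and annihilation operators of spinless fermions, and write
\[
\hn_j=\hcd_j\hc_j,\qquad \hq_j=\hn_j-\tfrac12.
\]
Polynomials in these operators form the algebra $\Aloc$ of local operators.
The Hamiltonian is the formal sum
\begin{equation}
\hH=\sum_{j,k\in\bbZ}t_{j,k}\,\hcd_j\hc_k+\sum_{j\in\bbZ}\hv_j,\qquad t_{k,j}=(t_{j,k})^*.
\end{equation}
We fix constants $r_0\ge0$ and $t_0>0$.
Each $\hv_j$ is a self-adjoint polynomial in the $\hn_k$ with $|k-j|\le r_0$.
The amplitude $t_{j,k}$ vanishes for $|j-k|>r_0$, and
\begin{equation}
\sum_{k\,(\ne j)}|t_{j,k}|\,(|j-k|+1)^2\le 2t_0\quad\text{for every $j$}.
\label{t0}
\end{equation}
Translation invariance is not assumed.
The commutator of a local operator with $\hH$, or with $\hN=\sum_j\hn_j$, is taken term by term and is a finite sum.

\subsection{Gapped ground states with $\bbZ_2$ symmetry}
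A state is a linear functional $\omega$ on $\Aloc$ with $\omega(1)=1$ and $\omega(\hA^\dagger\hA)\ge0$ for all $\hA$.

\begin{definition}
A state $\omega$ is a locally-unique gapped fixed-charge ground state, with gap at least $\DE>0$, if every $\hV\in\Aloc$ with $[\hV,\hN]=0$ satisfies $\omega(\hV^\dagger[\hH,\hV])\ge0$ and
\begin{equation}
\omega(\hV^\dagger[\hH,\hV])\ge\DE\,\omega(\hV^\dagger\hV)\quad\text{whenever $\omega(\hV)=0$}.
\label{gap}
\end{equation}
\end{definition}

Let $\Gamma$ be the linear $*$-automorphism of $\Aloc$ with $\Gamma(\hc_j)=(-1)^j\hcd_j$, so that $\Gamma(\hq_j)=-\hq_j$.
{\em Throughout sections~\ref{s:index} and \ref{s:proofs}, $\omega$ is a state as in the definition that also satisfies $\omega\circ\Gamma=\omega$.}
The symmetry gives $\omega(\hn_j)=1/2$, and hence, by the Schwarz inequality,
\begin{equation}
|\omega(\hcd_j\hc_k)|\le\sqrt{\omega(\hn_j)\,\omega(\hn_k)}=\tfrac12.
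\label{half}
\end{equation}

\section{Index theory}\label{s:index}

\subsection{Main index theorem}
A $\theta$-function with parameters $\gamma>0$ and $\ell>2r_0$ is a function $\theta:\bbR\to\bbR$ such that $|\theta(x)-\theta(y)|\le\gamma|x-y|$ for all $x,y$ and, for some $x_0\in\bbR$,
\begin{equation}
\theta(x)=0\ \ \text{for $x\le x_0$},\qquad\theta(x)=2\pi\ \ \text{for $x\ge x_0+\ell-2r_0$}.
\label{theta}
\end{equation}
It need not be monotone.
We call it {\em admissible} if $\gamma^2\ell<\DE/t_0$.
Admissible functions exist, since a linear ramp has $\gamma^2\ell=4\pi^2\ell/(\ell-2r_0)^2$, which tends to zero as $\ell\to\infty$.
The twist operator for the unit cells $\{2m,2m+1\}$ is
\begin{equation}
\hU_\theta=\prod_{m\in\bbZ}\exp\bigl[i\,\theta(2m)\,(\hn_{2m}+\hn_{2m+1}-1)\bigr],
\end{equation}
where all but finitely many factors equal 1.\footnote{%
In \cite{Tasaki2023}, $\theta$ is a continuous, piecewise smooth, circle-valued function that winds once and has $|\theta'|\le\gamma$.
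Its lift to $\bbR$ is a $\theta$-function in our sense and gives the same $\hU_\theta$.}

\begin{theorem}[{\cite[Theorem~3.1]{Tasaki2023}}]\label{t:index}
For every admissible $\theta$, the expectation value $\omega(\hU_\theta)$ is real and nonzero.
Its sign is the same for all admissible $\theta$.
\end{theorem}

This common sign is the index $\Ind_\omega\in\{1,-1\}$.
Its invariance follows as in \cite[Corollary~3.3]{Tasaki2023}.

\begin{corollary}
Let $\hH_s$ and $\omega_s$, with $s\in[0,1]$, satisfy the assumptions of section~\ref{s:models} with common constants $r_0$, $t_0$, and $\DE$.
If $\omega_s(\hA)$ is continuous in $s$ for each $\hA\in\Aloc$, then $\Ind_{\omega_s}$ is constant.
\end{corollary}

\noindent{\em Proof:}
For a fixed admissible $\theta$, the continuous real function $s\mapsto\omega_s(\hU_\theta)$ has no zero.~\qedm

\subsection{Duality of the index}
The other choice of unit cells, $\{2m-1,2m\}$, leads to the twist operator
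\begin{equation}
\hU'_\theta=\prod_{m\in\bbZ}\exp\bigl[i\,\theta(2m)\,(\hn_{2m-1}+\hn_{2m}-1)\bigr].
\end{equation}

\begin{theorem}[{\cite[Theorem~3.4]{Tasaki2023}}]\label{t:duality}
For every admissible $\theta$, the expectation value $\omega(\hU'_\theta)$ is real and nonzero, and its sign is $-\Ind_\omega$.
\end{theorem}

\subsection{Decoupled and weakly coupled systems}
A single weak link determines the index.

\begin{theorem}\label{t:cut}
If $a\in\bbZ$ satisfies
\begin{equation}
2\pi^2\sum_{j<a\le k}|t_{j,k}|<\DE,
\label{cut}
\end{equation}
then $\Ind_\omega=(-1)^a$.
\end{theorem}

The case where $a$ is even and the sum vanishes is \cite[Theorem~3.7]{Tasaki2023}.
For the SSH chain \eqref{SSH}, the theorem gives the index $1$ at $s=0$ (take $a=0$) and the index $-1$ at $s=1$ (take $a=1$).

\section{Proofs}\label{s:proofs}

\subsection{The main index theorem}
A {\em profile} is a real sequence $\varphi=(\varphi_j)_{j\in\bbZ}$ that equals $0$ for all sufficiently negative $j$ and $2\pi$ for all sufficiently large $j$.
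For a profile, the sum \eqref{D} defining $D(\varphi)$ has finitely many nonzero terms.
We set
\begin{equation}
\hW_\varphi=\prod_{m\in\bbZ}\exp\bigl[i(\varphi_{2m}\,\hq_{2m}+\varphi_{2m+1}\,\hq_{2m+1})\bigr].
\label{W}
\end{equation}
Since $e^{2\pi i\hq_j}=-1$, all but finitely many factors equal 1.
Thus $\hW_\varphi$ is a local unitary, and it commutes with $\hN$ and with every $\hv_j$.
Since $\Gamma(\hW_\varphi)=\hW_\varphi^\dagger$, the number $\omega(\hW_\varphi)$ is real.

\begin{lemma}\label{l:convex}
If two profiles satisfy $D(\varphi)<\DE$ and $D(\psi)<\DE$, then $\omega(\hW_\varphi)\,\omega(\hW_\psi)>0$.
\end{lemma}

\noindent{\em Proof:}
Suppose not.
Along the segment $\chi=(1-s)\varphi+s\psi$, the product \eqref{W} involves a fixed finite set of cells.
The real number $\omega(\hW_\chi)$ is therefore continuous in $s$, and vanishes for some $s\in[0,1]$.
Fix this $s$ and write $\hW=\hW_\chi$.
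From $\hW^\dagger\hc_j\hW=e^{i\chi_j}\hc_j$ we get
\begin{equation}
\hW^\dagger[\hH,\hW]+\hW[\hH,\hW^\dagger]=2\sum_{j,k}\{\cos(\chi_j-\chi_k)-1\}\,t_{j,k}\,\hcd_j\hc_k.
\end{equation}
Now apply $\omega$.
The left-hand side gives at least $2\DE$, by \eqref{gap} for $\hW$ and for $\hW^\dagger$.
The right-hand side gives at most $2D(\chi)$, by \eqref{half} and $2|\cos x-1|\le x^2$.
As $x\mapsto x^2$ is convex, we reach the contradiction
\[
\DE\le D(\chi)\le(1-s)D(\varphi)+sD(\psi)<\DE.\quad\qedm
\]

It remains to check that admissible functions meet the hypothesis of the lemma.

\begin{lemma}\label{l:count}
Let $\theta$ be admissible, and let $\varphi_j=\theta(y_j)$ with $j-1\le y_j\le j$.
Then $D(\varphi)<\DE$.
\end{lemma}

\noindent{\em Proof:}
If $r_0<1$, then $D(\varphi)=0$.
We may thus assume $\ell>2r_0\ge2$.
Since $|\varphi_j-\varphi_k|\le\gamma(|j-k|+1)$, the bound \eqref{t0} shows that each $j$ contributes at most $t_0\gamma^2/2$ to \eqref{D}.
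By \eqref{theta}, $\varphi$ is constant within distance $r_0$ of $j$ unless $x_0-r_0<j<x_0+\ell-r_0+1$.
Hence at most $\ell+2\le2\ell$ values of $j$ contribute, and $D(\varphi)\le t_0\gamma^2\ell<\DE$.~\qedm

\medskip\noindent{\em Proof of Theorem~\ref{t:index}:}
We have $\hU_\theta=\hW_\varphi$ with $\varphi_j=\theta(2\lfloor j/2\rfloor)$, so $\omega(\hU_\theta)$ is real.
The two lemmas give $\omega(\hU_\theta)\,\omega(\hU_{\tilde\theta})>0$ for any admissible $\theta$ and $\tilde\theta$.~\qedm

\subsection{The duality theorem}
By comparison with an admissible $\theta$-function, Lemma~\ref{l:convex} now says that
\begin{equation}
\Ind_\omega\cdot\omega(\hW_\psi)>0\quad\text{for every profile $\psi$ with $D(\psi)<\DE$}.
\label{general}
\end{equation}

To prove Theorem~\ref{t:duality}, take $\psi_j=\theta(2\lceil j/2\rceil)$.
Lemma~\ref{l:count}, applied to the admissible function $x\mapsto\theta(x+1)$ with $y_j=2\lceil j/2\rceil-1$, gives $D(\psi)<\DE$.
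For large $M$ we have
\[
\hU'_\theta=\exp\Bigl[i\sum_{j\le2M}\psi_j\hq_j\Bigr],\qquad
\hW_\psi=\exp\Bigl[i\sum_{j\le2M+1}\psi_j\hq_j\Bigr].
\]
The two operators differ by the factor $e^{2\pi i\hq_{2M+1}}=-1$, so the claim follows from \eqref{general}.~\qedm

\subsection{The decoupling theorem}
To prove Theorem~\ref{t:cut}, take $\psi_j=0$ for $j<a$ and $\psi_j=2\pi$ for $j\ge a$.
Then $D(\psi)$ is the left-hand side of \eqref{cut}.
Every factor in \eqref{W} equals 1, except that for odd $a$ the cell $\{a-1,a\}$ contributes $-1$.
Thus $\hW_\psi=(-1)^a$, and \eqref{general} gives the claim.~\qedm

\section{Models with other symmetries}\label{s:other}
The argument also covers the other $\bbZ_2$ symmetries of spinless fermions considered in \cite[section~5.2]{Tasaki2023}.
For the particle-hole transformation $\hc_j\mapsto\hcd_j$ nothing changes, since we used $\Gamma$ only through $\Gamma(\hq_j)=-\hq_j$.

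Suppose instead that the gapped state $\omega$ is invariant under the inversion $\hc_j\mapsto\hc_{b-j}$, where $b=0$ or $b=-1$.
We restrict ourselves to profiles with $\varphi_{b-j}=2\pi-\varphi_j$ and replace \eqref{W} by $\prod_je^{i\varphi_j\hn_j}$.
Inversion maps this operator to its adjoint, so its expectation value is real.
The restriction is affine, and so it holds along the whole segment between two such profiles.

The state need not be half-filled now, but the bound $|\omega(\hcd_j\hc_k)|\le1/2$ holds for $j\ne k$ in every state.
Indeed, $\hB=\hcd_j\hc_k$ and the projection $\hP=\hn_j(1-\hn_k)$ satisfy $\hB=\hP\hB$ and $\hB^\dagger\hB\le1-\hP$.
The Schwarz inequality then gives $|\omega(\hB)|^2\le\omega(\hP)\{1-\omega(\hP)\}\le1/4$.
Hence Lemma~\ref{l:convex} holds with the same proof.
Together with Lemma~\ref{l:count}, it yields Theorem~\ref{t:index} for the twist operators $\prod_je^{i\theta(j-b/2)\hn_j}$, where $\theta$ is admissible and $\theta(-x)=2\pi-\theta(x)$.

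\section{Discussion}
We have derived the index theorem, the duality theorem, and the decoupling theorem from one fact: the profiles with $D(\varphi)<\DE$ form a convex set on which the real function $\omega(\hW_\varphi)$ has no zero.
This set contains the admissible twists for both choices of unit cell, and also the sharp step at any sufficiently weak link.

One-dimensionality is needed to make the set nonempty, since a ramp of length $\ell$ has $D=O(1/\ell)$.
The theorems of \cite{Tasaki2023} on edge excitations concern states of the half-infinite chain, for which no gap is assumed, and we have not revisited them.

\end{document}
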